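\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\ee}{\mathcal{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\fg}{\mathcal{G}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\xx}{\mathcal{X}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prb}{\mathsf{P}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\KL}{\operatorname{KL}}

\newtheorem{thm}{Theorem}
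\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{conj}[thm]{Conjecture}

\title{The exact threshold for stars to maximize the number of distinct differences in intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\dd(\ff)$ be the collection of all differences $F\setminus F'$ of members of a family $\ff$. Frankl conjectured that, among intersecting families of $k$-subsets of an $n$-set, the full star maximizes $|\dd(\ff)|$. Frankl, Kiselev and Kupavskii proved this for $n\ge 50k\ln k$, $k\ge 50$, and disproved it for $n=ck$ with fixed $2<c<4$ and large $k$. We close this gap: for all sufficiently large $k$ and $n>2k$, the conjecture is true if and only if $n\ge 4k-5$. We also prove it for every $k$ when $n\ge 6k$. In both cases full stars are the only extremal families.
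\end{abstract}

\section{Introduction}

Throughout, $n$ and $k$ are positive integers with $n>2k$, we write $[n]=\{1,\ldots,n\}$, and $\binom{X}{k}$ is the family of $k$-subsets of $X$. A family is \emph{intersecting} if it contains no sets $F,F'$ with $F\cap F'=\varnothing$. The basic example is the \emph{full star} $\st_x$, formed by all $k$-subsets of $[n]$ that contain $x$. Its subfamilies are called \emph{stars}. By the Erd\H os--Ko--Rado theorem \cite{EKR}, no intersecting subfamily of $\binom{[n]}{k}$ is larger than a full star. Hilton and Milner \cite{HM} showed that, among those that are not stars, none is larger than
\begin{equation}\label{eq:HM}
\aaa(n,k):=\{F\in\st_1\colon F\cap[2,k+1]\ne\varnothing\}\cup\{[2,k+1]\}.
\end{equation}

Instead of the members of $\ff$, we count the members of $\dd(\ff):=\{F\setminus F'\colon F,F'\in\ff\}$. The differences of $\st_x$ are exactly the sets of size less than $k$ that avoid $x$, so their number is
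$$
s(n,k):=\sum_{0\le i<k}\binom{n-1}{i}.
$$

\begin{conj}[Frankl \cite{F}]\label{conj}
If $n>2k$ and $\ff\subset\binom{[n]}{k}$ is intersecting, then
\begin{equation}\label{eq:main}
|\dd(\ff)|\le s(n,k).
\end{equation}
\end{conj}

Frankl \cite{F} established \eqref{eq:main} for $n\ge k(k+3)$. To our knowledge, the best result so far is the following.

\begin{thm}[Frankl, Kiselev and Kupavskii \cite{FKK}]\label{thm:FKK}
Inequality \eqref{eq:main} holds for $k\ge 50$ and $n\ge 50k\ln k$, with equality only for full stars. For each fixed $2<c<4$, it fails when $n=ck$ and $k>k(c)$.
\end{thm}

Later work has dealt with variants of the problem: $t$-intersecting families \cite{BG}, families for which every set of size less than $k$ is a difference \cite{YP}, and symmetric differences in the range $n\ge100k\ln k$ \cite{FHWW}. Our main result finds the exact point at which Conjecture~\ref{conj} becomes true.

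\begin{thm}\label{thm:main}
There is $k_0$ such that the following holds for all $k\ge k_0$ and $n\ge 4k-5$. Every intersecting $\ff\subset\binom{[n]}{k}$ satisfies \eqref{eq:main}, with equality only if $\ff$ is a full star.
\end{thm}

The value of $k_0$ comes from a regularity argument and is very large. A shorter proof gives a linear range with no restriction on $k$.

\begin{thm}\label{thm:6k}
The conclusion of Theorem~\ref{thm:main} holds for all $k\ge1$ and $n\ge 6k$.
\end{thm}

The bound $4k-5$ cannot be lowered. To see this we use the same example as \cite{FKK}, and only need a more precise estimate.

\begin{thm}\label{thm:counter}
If $2k<n\le 4k-6$, then $|\dd(\aaa(n,k))|>s(n,k)$.
\end{thm}

Theorem~\ref{thm:FKK} is sometimes quoted as giving counterexamples for all $n<4k$. Its ratio $c$ is fixed, however, so it says nothing about $4k-5\le n<4k$.

We now describe the proofs. Write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. The largest differences of an intersecting family $\ff$ lie in its \emph{shadow} $\partial\ff$, the family of $(k-1)$-subsets of its members. In \cite{FKK} the shadow is compared with $\ff$ by means of $|\partial\ff|\le k|\ff|$, and compensating for this factor $k$ is what costs a factor $\ln k$ in the range of $n$. We work with the shadow directly. In place of the diversity used in \cite{FKK}, we measure the distance from $\ff$ to $\st_x$ by the size of
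$$
\ee_x:=\{D\in\partial\ff\colon x\notin D,\ D+x\notin\ff\}.
$$

Stars are easy to deal with. If $\ff\subset\st_x$, then $\dd(\ff)\subset\dd(\st_x)$, and $F-x\notin\dd(\ff)$ for each $F\in\st_x\setminus\ff$. So both Theorem~\ref{thm:main} and Theorem~\ref{thm:6k} hold for stars. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:6k} and the next two lemmas. In both of them $k$ is sufficiently large, $4k-5\le n\le 6k$, and $\ff\subset\binom{[n]}{k}$ is intersecting.

\begin{lemma}\label{lem:structure}
If $|\dd(\ff)|\ge s(n,k)$, then $|\ee_x|\le\frac1{200}\binom{n-1}{k-1}$ for some $x\in[n]$.
\end{lemma}

\begin{lemma}\label{lem:close}
If $|\ee_x|\le\frac1{200}\binom{n-1}{k-1}$ and $\ff\not\subset\st_x$, then $|\dd(\ff)|<s(n,k)$.
\end{lemma}

The main new ingredient is a sharp inequality for the $p$-biased measure, $p\le 1/4$ (Theorem~\ref{thm:biased}). We prove it by taking four disjoint random sets and moving single elements between them. It is transferred to $k$-uniform families by the junta method, which goes back to Dinur and Friedgut \cite{DF}.

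Section~\ref{sec:tools} collects notation and tools. Lemma~\ref{lem:close} is proved in Section~\ref{sec:close}, and Theorem~\ref{thm:6k} in Section~\ref{sec:6k}. Section~\ref{sec:biased} contains the biased inequality, from which Lemma~\ref{lem:structure} is deduced in Section~\ref{sec:structure}. Theorem~\ref{thm:counter} is proved in Section~\ref{sec:counter}, and we end with some questions.

\section{Notation and tools}\label{sec:tools}

Both theorems are trivial for $k=1$, so we assume $k\ge2$ and put
$$
\ell:=k-1,\qquad M:=n-k-1,\qquad \lambda:=\frac{\ell}{n-k}.
$$
For each $D\in\partial\ff$ we fix an element $c(D)$ with $D+c(D)\in\ff$ and call it the \emph{colour} of $D$. A partition of this kind was already used in \cite{FKK}.

For a family $\fg$, let $\fg^{(i)}$ be the family of its members of size $i$. For $T\subset J$, let $\fg(T,J):=\{G\setminus J\colon G\in\fg,\ G\cap J=T\}$, and abbreviate $\fg(x):=\fg(\{x\},\{x\})$ and $\fg(\bar x):=\fg(\varnothing,\{x\})$. An \emph{up-set} is closed under taking supersets and a \emph{down-set} under taking subsets. The \emph{density} of $\fg\subset\binom Xi$ is $|\fg|/\binom{|X|}{i}$. A \emph{$p$-random} subset of $X$ contains each element independently with probability $p$. Its distribution is denoted by $\mu_p$; the ground set will be clear from the context.

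\subsection{Binomial sums}

For $1\le a\le m$ put $R(m,a):=\sum_{i<a}\binom mi\big/\binom ma$. This is a decreasing function of $m$. Comparison with a geometric series gives
\begin{equation}\label{eq:geom}
R(m,a)\le\frac{\rho}{1-\rho}\qquad\text{if }\ \rho:=\frac{a}{m-a+1}<1.
\end{equation}

\begin{obs}\label{obs:lym}
Let $\nn$ be a down-set whose maximal members all have size at least $m$. Then $|\nn^{(i)}|/\binom mi$ is non-decreasing for $0\le i\le m$. In particular, $\sum_{i<a}|\nn^{(i)}|\le R(m,a)|\nn^{(a)}|$ for $1\le a\le m$.
\end{obs}

Indeed, counting inclusions between consecutive levels gives $(i+1)|\nn^{(i+1)}|\ge(m-i)|\nn^{(i)}|$.

The next lemma is the source of the number $4k-5$. The values of $m$ at which $R(m,\ell)$ crosses $1$ were found by Glasby and Paseman \cite{GP}. We need a quantitative form, so we give a proof.

\begin{lemma}\label{lem:binom}
{\rm(i)} If $\ell\le m\le3\ell-4$, then $R(m,\ell)>1$.

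{\rm(ii)} If $\ell$ is sufficiently large and $m\ge3\ell-3$, then $R(m,\ell)\le1-\frac1{2\ell}$.
\end{lemma}

\begin{proof}
By monotonicity we may assume that $m=3\ell-4$ in (i) and $m=3\ell-3$ in (ii). Let $X$ be a random variable on $\{0,\ldots,\ell-1\}$ with $\Prb[X=j]$ proportional to $\binom m{\ell-1-j}$. The telescoping identity $\sum_{i<\ell}(m-2i)\binom mi=\ell\binom m\ell$ gives
$$
R(m,\ell)=\frac{\ell}{m-2\ell+2+2\E X}.
$$
Moreover, for $0\le j\le \ell-1$,
$$
\frac{\Prb[X=j+1]}{\Prb[X=j]}=\frac{\ell-1-j}{m-\ell+2+j}\le\frac12,
$$
with strict inequality for $j=\ell-1$. Hence $\E X=\sum_j(j+1)\Prb[X=j+1]<\frac12(\E X+1)$, so $\E X<1$. This proves (i). As $\ell\to\infty$, the ratio above tends to $1/2$ for each fixed $j$, so $\E X\to1$ by dominated convergence. Thus $R(3\ell-3,\ell)=\ell/(\ell+1-o(1))$, which proves (ii).
\end{proof}

\subsection{Eigenvalues and influences}

The Kneser graph on $\binom{[m]}{\ell}$ joins two sets if they are disjoint. Its eigenvalues, divided by the degree, are $(-1)^j\prod_{i<j}\frac{\ell-i}{m-\ell-i}$ for $0\le j\le\ell$, where $j=0$ corresponds to the constant functions \cite{L}. Expanding indicator functions in an eigenbasis gives the following standard bounds.

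\begin{lemma}\label{lem:kneser}
Let $m>2\ell$ and $\theta:=\ell/(m-\ell)$. Let $(D,D')$ be a uniformly random pair of disjoint $\ell$-subsets of $[m]$. If $\aaa,\bb\subset\binom{[m]}{\ell}$ have densities $\alpha,\beta$, then
\begin{gather}
\alpha^2-\theta\alpha(1-\alpha)\le\Prb[D,D'\in\aaa]\le\alpha^2+\theta^2\alpha(1-\alpha),\label{eq:kneser1}\\
\Prb[D\in\aaa,\ D'\in\bb]\le\alpha\beta+\theta\sqrt{\alpha\beta(1-\beta)}.\label{eq:kneser2}
\end{gather}
\end{lemma}

For an up-set $\fg$ put $\Inf^r_x(\fg):=\mu_r(\fg(x))-\mu_r(\fg(\bar x))$. The Margulis--Russo formula states that $\frac{d}{dr}\mu_r(\fg)=\sum_x\Inf_x^r(\fg)$. We use Friedgut's junta theorem in the following form.

\begin{thm}[\cite{Fri}; see also {\cite[Section 10.3]{OD}}]\label{thm:friedgut}
For every $\eta>0$ there is $j$ with the following property. If $1/3\le r\le1/2$ and $\fg\subset2^X$ is an up-set with $\sum_x\Inf^r_x(\fg)\le3$, then there are $I\subset X$ with $|I|\le j$ and $\fg'\subset 2^X$ such that $\mu_r(\fg\triangle\fg')\le\eta$ and membership of a set in $\fg'$ depends only on its intersection with $I$.
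\end{thm}

\section{Families close to a star}\label{sec:close}

Let $\ff\subset\binom{[n]}{k}$ be intersecting with $\ff\not\subset\st_1$. Let $\nn$ be the down-set of all subsets of $[2,n]$ that are disjoint from some member of $\ff(\bar1)$. Its maximal members have size $M$. Put
$$
\Lambda:=|\nn^{(\ell)}|-\sum_{i<\ell}|\nn^{(i)}|,
$$
and let $\nu>0$ and $\eta$ be the densities of $\nn^{(\ell)}$ and $\ee_1$ in $\binom{[2,n]}{\ell}$.

We start with a comparison that follows \cite[Section 3]{FKK}. A difference containing $1$ has the form $S+1$ with $S\in\nn$ and $|S|<\ell$. If $D\in\nn^{(\ell)}$, then $D+1\notin\ff$, so $D$ can be a difference only if $D\in\ee_1$. All other differences are subsets of $[2,n]$ of size at most $\ell$. Consequently,
\begin{equation}\label{eq:compare}
|\dd(\ff)|\le s(n,k)+|\ee_1|-\Lambda .
\end{equation}

Let $(D,S)$ be a uniformly random pair of disjoint $\ell$-subsets of $[2,n]$, and let $\Omega$ be the event that $D\in\ee_1$ and $c(D)\notin S$. For $D\in\ee_1$ we have $D+c(D)\in\ff(\bar1)$. Therefore
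\begin{equation}\label{eq:omega}
\Prb[\Omega]=(1-\lambda)\eta,\qquad\text{and $\Omega$ implies }S\in\nn^{(\ell)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $x=1$. By \eqref{eq:compare} it is enough to show that $\Lambda>|\ee_1|$, so suppose that $\Lambda\le|\ee_1|$. Note that $\frac15-o(1)\le\lambda\le\frac13+o(1)$ and $M\ge3\ell-3$. Observation~\ref{obs:lym} and Lemma~\ref{lem:binom}(ii) give $\Lambda\ge|\nn^{(\ell)}|/(2k)$, and so
\begin{equation}\label{eq:nu}
0<\nu\le2k\eta.
\end{equation}

We need a second lower bound on $\Lambda$. For $S\in\nn$, let $K(S)$ be the intersection of all members of $\ff(\bar1)$ that are disjoint from $S$. Then $|K(S)|\le k$, and $K(S')\subset K(S)$ whenever $S'\subset S$. For $y\in[2,n]\setminus S$, we have $S+y\in\nn$ if and only if $y\notin K(S)$. Hence
$$
\ell\,|\nn^{(\ell)}|=(M-\ell+1)|\nn^{(\ell-1)}|+\sum_{S\in\nn^{(\ell-1)}}\big(k-|K(S)|\big).
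$$
On the other hand, Observation~\ref{obs:lym} and $R(M,\ell)\le1$ give
$$
\sum_{i<\ell}|\nn^{(i)}|\le\frac{|\nn^{(\ell-1)}|}{\binom M{\ell-1}}\sum_{i<\ell}\binom Mi\le\frac{M-\ell+1}{\ell}\,|\nn^{(\ell-1)}|.
$$
Thus $\ell\Lambda\ge\sum_{S\in\nn^{(\ell-1)}}(k-|K(S)|)$.

Let $\vv:=\{S\in\nn^{(\ell)}\colon|K(S)|\le k/10\}$, and let $v$ be its density. The members of $\vv$ have at least $\frac{\ell}{n-\ell}|\vv|$ distinct subsets of size $\ell-1$, and each of these contributes at least $0.9k$ to the last sum. So $\Lambda\ge\frac{0.9k}{n-\ell}|\vv|\ge0.9\lambda|\vv|$, whence
\begin{equation}\label{eq:v}
v\le\frac{\eta}{0.9\lambda}\le6\eta\le0.03.
\end{equation}

Put $t:=\lceil k/10\rceil$. For each $S\in\nn^{(\ell)}\setminus\vv$ fix $t$ elements of $K(S)$. If $\Omega$ occurs, then $K(S)\subset D+c(D)$, so $D$ contains at least $t-1$ of these elements. Given $S$, this has probability at most $t\lambda^{t-1}$. For $S\in\vv$ we apply \eqref{eq:kneser2}. Together with \eqref{eq:omega}, this gives
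$$
(1-\lambda)\eta\le\nu t\lambda^{t-1}+\eta v+\lambda\sqrt{\eta v}.
$$
Dividing by $\eta$ and using \eqref{eq:nu} and \eqref{eq:v}, we obtain
$$
1-\lambda\le2kt\lambda^{t-1}+0.03+\sqrt{\lambda/0.9}\le0.64+o(1).
$$
This contradicts $\lambda\le\frac13+o(1)$.
\end{proof}

\section{The range $n\ge 6k$}\label{sec:6k}

Here we prove Theorem~\ref{thm:6k}. Suppose that $n\ge6k$, that $\ff$ is intersecting and not a star, and that $|\dd(\ff)|\ge s(n,k)$. Put $\theta:=\ell/(n-\ell)$, so that $\theta\le\lambda<1/5$.

\begin{claim}\label{cl:colour}
Some colour is taken by more than $\frac25\binom{n-1}{\ell}$ members of $\partial\ff$.
\end{claim}

\begin{proof}
Every difference has size at most $\ell$, and those of size $\ell$ lie in $\partial\ff$. Since $\binom{n-1}{i-1}\le\frac15\binom{n-1}{i}$ for $i\le\ell$, we have
$$
|\partial\ff|\ge s(n,k)-\sum_{i<\ell}\binom ni=\binom{n-1}{\ell}-\sum_{i\le\ell-2}\binom{n-1}{i}\ge\frac{19}{20}\binom{n-1}{\ell}.
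$$
So the density $\delta$ of $\partial\ff$ in $\binom{[n]}{\ell}$ satisfies $(1+\theta)\delta\ge19/20$.

Let $a_x$ be the density in $\binom{[n]-x}{\ell}$ of the sets of colour $x$, and let $a:=\max_xa_x$. Then $\sum_xa_x=\delta n/(n-\ell)$. Take a uniformly random pair $(D,D')$ of disjoint $\ell$-subsets of $[n]$. If both lie in $\partial\ff$, then $D+c(D)$ meets $D'+c(D')$, so
$$
c(D)\in D',\quad\text{or}\quad c(D')\in D,\quad\text{or}\quad c(D)=c(D').
$$
Each of the first two events has probability at most $\theta\delta$. For the third, we condition on $x\notin D\cup D'$ and apply the upper bound in \eqref{eq:kneser1} on $[n]-x$. Summing over $x$, its probability is at most
$$
\frac{n-2\ell}{n}\sum_xa_x\big(a_x+\lambda^2(1-a_x)\big)\le(1-\theta)\,\delta\,\frac{1+24a}{25}.
$$
By \eqref{eq:kneser1} again, $\Prb[D,D'\in\partial\ff]\ge\delta((1+\theta)\delta-\theta)$. Comparing these bounds, we get
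$$
\frac{1+24a}{25}\ge\frac{19/20-3\theta}{1-\theta}\ge\frac7{16},
$$
and so $a>2/5$.
\end{proof}

We may assume that this colour is $1$, and we use the notation of Section~\ref{sec:close}. No set of colour $1$ lies in $\nn$, so $\nu<3/5$. By \eqref{eq:omega} and \eqref{eq:kneser2},
$$
\tfrac45\eta\le\eta\nu+\tfrac15\sqrt{\eta\nu(1-\nu)},\qquad\text{whence}\qquad\eta\le\frac{\nu(1-\nu)}{(4-5\nu)^2}\le\frac25\nu.
$$
In the last step we used $4-5\nu\ge1$ and $4-5\nu\ge\frac52(1-\nu)$. Since $\ell/(M-\ell+1)<1/4$, inequality \eqref{eq:geom} gives $R(M,\ell)\le1/3$. By Observation~\ref{obs:lym}, $\Lambda\ge\frac23|\nn^{(\ell)}|>|\ee_1|$. Now \eqref{eq:compare} yields $|\dd(\ff)|<s(n,k)$, a contradiction. \qed

\section{Four disjoint random sets}\label{sec:biased}

Throughout this section, $1/6\le p\le1/4$ and $q:=p/(1-p)\le1/3$. Further, $J$ is a finite linearly ordered set and $\jj\subset2^J$ is an intersecting up-set, possibly empty.

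A \emph{pivot} of a set $T\notin\jj$ is an element $x$ with $T+x\in\jj$. Let $P(T)$ be the set of pivots of $T$. If $P(T)\ne\varnothing$, the \emph{colour} of $T$ is $c(T):=\min P(T)$. If $P(T)=\varnothing$, we call $T$ \emph{far}. Members of $\jj$ are not far and have no colour. The far sets form a down-set $\zz$. Put
$$
\zeta:=\mu_p(\zz),\qquad\uu:=\{T+x\colon T\notin\jj,\ P(T)=\{x\}\}\subset\jj.
$$

\begin{thm}\label{thm:biased}
We have $(1-q)\zeta+\mu_p(\uu)\ge p+\frac14\zeta^{24}$.
\end{thm}

Equality holds when $\jj$ consists of all sets containing a given element. We will repeatedly use the following fact.

\begin{obs}\label{obs:three}
Let $G\in\jj$, and let $G,T,T'$ be pairwise disjoint. Then $T,T'\notin\jj$. If neither $T$ nor $T'$ is far, then $P(T)=P(T')=\{x\}$ for some $x\in G$.
\end{obs}

Indeed, any pivots $x$ of $T$ and $x'$ of $T'$ lie in $G$, so $T+x$ and $T'+x'$ can meet only if $x=x'$.

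\subsection{Proof of Theorem~\ref{thm:biased}}

A \emph{configuration} is an ordered quadruple $(T_1,\ldots,T_4)$ of pairwise disjoint subsets of $J$, called its \emph{parts}. We choose one at random: independently, each element goes to $T_i$ with probability $p$ for each $i$, and to no part with probability $1-4p$. Let $f$ be the number of far parts and $u$ the number of parts in $\uu$. The \emph{score} of the configuration is
$$
\sigma:=(1-q)f+u-4p.
$$
Then $\E\sigma=4\big((1-q)\zeta+\mu_p(\uu)-p\big)$, and we have to prove that $\E\sigma\ge\zeta^{24}$.

Let $x\in J$, and let $E_1,\ldots,E_4\subset J-x$ be pairwise disjoint sets, of which exactly $j\ge2$ have colour $x$. The five configurations obtained by adding $x$ to at most one of the $E_i$ form an \emph{$x$-cluster}. A configuration lying in no cluster is \emph{free}.

\begin{claim}\label{cl:cluster}
Distinct clusters are disjoint. In a cluster, every configuration has $f\le4-j$, and the conditional expectation of $\sigma$ is non-negative.
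\end{claim}

\begin{proof}
The bound on $f$ is clear. Suppose that $E_1$ and $E_2$ have colour $x$. Observation~\ref{obs:three} with $G=E_1+x$ and $T=E_2$ shows that each of $E_3,E_4$ is far or has colour $x$. If $j\ge3$, the same observation shows that each $E_i$ of colour $x$ has $P(E_i)=\{x\}$, so that $E_i+x\in\uu$.

Condition on the cluster. Each of the $4-j$ far sets $E_i$ is left unchanged with probability $1-p$, and $(1-q)(1-p)=1-2p$. If $j\ge3$, then $u\ge1$ with probability at least $jp$. So the conditional expectation of $\sigma$ is at least
\begin{align*}
2(1-2p)-4p&\ge0&&\text{if }j=2,\\
(1-2p)+3p-4p&\ge0&&\text{if }j=3,\\
4p-4p&=0&&\text{if }j=4.
\end{align*}

A configuration lies in at most one $x$-cluster for a given $x$. If it lies in one, then each part not containing $x$ is far or has colour $x$, and some part has colour $x$. Suppose that it also lies in an $x'$-cluster with $x'\ne x$. Then it has a part of colour $x'$, and this part must contain $x$; say it is $E_4+x$. As $E_4+x\notin\jj$, the set $E_4$ does not have colour $x$. Hence two parts have colour $x$. Both of them must contain $x'$, which is impossible.
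\end{proof}

In a free configuration no two parts have the same colour $x$, since otherwise deleting $x$ would exhibit an $x$-cluster containing it. Consider a free configuration with $f\le1$. By Observation~\ref{obs:three}, none of its parts lies in $\jj$, so all its non-far parts are coloured. Of any two coloured parts $A$ and $B$, one contains the colour of the other, because $A+c(A)$ meets $B+c(B)$. Four colours cannot serve six pairs in this way. Hence $f=1$, and the three coloured parts can be named $A,B,C$ so that
\begin{equation}\label{eq:cyclic}
c(A)\in B,\qquad c(B)\in C,\qquad c(C)\in A.
\end{equation}

\begin{claim}\label{cl:moves}
$\Prb[\text{free and }f=1]\le\Prb[\text{free and }f=2]$.
\end{claim}

\begin{proof}
Take a free configuration with $f=1$, labelled as in \eqref{eq:cyclic}. The \emph{move at $A$} transfers the element $x:=c(A)$ from $B$ to $C$. It is \emph{good} if $B-x$ is far. The moves at $B$ and $C$ are defined by cyclic symmetry. A move does not change the probability of a configuration.

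\emph{At least two of the three moves are good.} Suppose that the move at $A$ is not good. Observation~\ref{obs:three} with $G=A+x$ gives $P(B-x)=P(C)=\{c(C)\}$. Then $c(C)$ is a pivot of $B$ as well, and $c(C)\ne c(B)$. So $|P(B)|\ge2$ and $|P(C)|=1$. In the same way, failure at $B$ requires $|P(C)|\ge2$ and $|P(A)|=1$, and failure at $C$ requires $|P(A)|\ge2$ and $|P(B)|=1$. No two of these three conditions are compatible.

\emph{A good move produces a free configuration with $f=2$.} After a good move at $A$, the non-far parts are exactly $A$ and $C+x$. Suppose that the new configuration lies in an $x'$-cluster. Then $j=2$, and $A-x'$ and $(C+x)-x'$ both have colour $x'$. Since $A\notin\jj$, we have $x'\notin A$, and so $x'=c(A)=x$. Thus $C$ has colour $x$, contrary to \eqref{eq:cyclic}.

\emph{A configuration with $f=2$ is produced by at most two good moves.} Let $Y,Y'$ be its non-far parts and $Z,Z'$ its far parts, distinguished by their positions. Suppose that it is produced by a move as above, with $Y=C+x$ and $Z=B-x$. The pair $(Y,Z)$ determines both the move and the original configuration, because $x=c(Y')$. Moreover, $Y\cup Z=B\cup C$ contains $B+c(B)$, so $Y\cup Z\in\jj$. As $\jj$ is intersecting, it contains at most one of $Y\cup Z$ and $Y'\cup Z'$, and at most one of $Y\cup Z'$ and $Y'\cup Z$. So at most two of the four possible pairs occur.

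Counting the good moves in two ways, weighted by probability, proves the claim.
\end{proof}

Since $1-q\ge2/3$ and $4p\le1$, the score is at least $-1/3$ if $f=1$, at least $1/3$ if $f=2$, and at least $1$ if $f\ge3$. All configurations with $f\ge3$ are free. Claims~\ref{cl:cluster} and~\ref{cl:moves} therefore give $\E\sigma\ge\Prb[f\ge3]$, and the next claim completes the proof of Theorem~\ref{thm:biased}. It is an inequality of reverse hypercontractive type (cf.\ \cite{MOS}), which we prove by a standard entropy argument.

\begin{claim}
$\Prb[T_1,T_2,T_3\in\zz]\ge\zeta^{24}$.
\end{claim}

\begin{proof}
Assume that $\zeta>0$, and let $\pi$ be $\mu_p$ conditioned on $\zz$. Reveal a set with law $\pi$ one element at a time. Since $\zz$ is a down-set, each element is included with conditional probability at most $p$.

We build three disjoint sets, each with law $\pi$, as follows. At each step, let $p_i\le p$ be the conditional probability that $\pi$ prescribes for the $i$th set, given its past. Put the current element into the $i$th set with probability $p_i$, and into none with probability $1-p_1-p_2-p_3$. Let $Q$ be the law of this triple, and $Q_0$ the law of $(T_1,T_2,T_3)$.

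The Kullback--Leibler divergence is at most the $\chi^2$-divergence. So the divergence of one step of $Q$ from one step of $Q_0$ is at most
$$
\sum_i\frac{(p_i-p)^2}{p}+\frac{\big(\sum_i(p_i-p)\big)^2}{1-3p}\le\Big(\frac1p+\frac3{1-3p}\Big)\sum_i(p_i-p)^2\le16\sum_i(p_i-p)^2 .
$$
By Pinsker's inequality, this is at most $8\sum_i\KL(\mathrm{Ber}(p_i)\,\|\,\mathrm{Ber}(p))$. The chain rule now gives $\KL(Q\|Q_0)\le24\KL(\pi\|\mu_p)=24\ln(1/\zeta)$. Since $Q$ is supported on $\zz^3$, we also have $\KL(Q\|Q_0)\ge\ln(1/Q_0(\zz^3))$.
\end{proof}

\subsection{Families with few far sets}

For $x\in J$, let $\ww_x$ be the family of all $T\subset J-x$ such that $|G\setminus T|\le1$ for some $G\in\jj(\bar x)$.

\begin{lemma}\label{lem:fewfar}
If $\zeta\le1/10$, then $\mu_p(\ww_x)\le9\zeta$ for some $x\in J$, where the measure is taken on $J-x$.
\end{lemma}

\begin{proof}
In a random configuration, given $T_1$, the set $T_2$ is a $q$-random subset of $J\setminus T_1$. By averaging, there is a non-far value of $T_1$ for which $T_2$ is far with conditional probability at most $\zeta/(1-\zeta)$. Add at most one element to this $T_1$ to obtain a set $G_0\in\jj$. Conditioning on $T_2$ avoiding that element, we see that a $q$-random subset of $J\setminus G_0$ is far with probability at most $\frac{\zeta}{(1-\zeta)(1-q)}\le\frac53\zeta$.

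Let $E,E'$ be independent $q$-random subsets of $J\setminus G_0$. As $q\le(1-q)^2$, we can couple them with a third $q$-random subset $E''$ that is disjoint from both. With probability at least $1-5\zeta$ none of the three is far, and then $c(E)=c(E'')=c(E')$ by Observation~\ref{obs:three}. By the independence of $E$ and $E'$, there is $x\in G_0$ with $\Prb[c(E)=x]\ge1-5\zeta$. Since $\jj$ is an up-set, a $q$-random subset $E^*$ of $J-x$ satisfies $\Prb[E^*+x\notin\jj]\le5\zeta$.

We may generate $E^*$ by first taking a $p$-random set $T\subset J-x$, and then choosing each element of $(J-x)\setminus T$ with probability $q/(1-p)\le4/9$. Suppose that $T\in\ww_x$, as witnessed by $G$. With probability at least $5/9$ the set $E^*+x$ misses $G$, and hence is not in $\jj$. Therefore $\frac59\mu_p(\ww_x)\le5\zeta$.
\end{proof}

\section{Extremal families are close to a star}\label{sec:structure}

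\subsection{Approximating the shadow}

It is known that intersecting families are essentially contained in intersecting juntas \cite{DF,FR}. This does not suffice for us, because a negligible part of $\ff$ may have a large shadow. We prove a version that controls the shadow.

\begin{lemma}\label{lem:junta}
For every $\eps>0$ there is $j$ such that the following holds for all large $k$ and $4k-5\le n\le6k$. If $\ff\subset\binom{[n]}{k}$ is intersecting, then there are $J\subset[n]$ with $|J|\le j$ and an intersecting up-set $\jj\subset2^J$ such that all but at most $\eps\binom n\ell$ sets $D\in\partial\ff$ lie in some $F\in\ff$ with $F\cap J\in\jj$.
\end{lemma}

We begin with a routine consequence of Theorem~\ref{thm:friedgut}.

\begin{claim}\label{cl:influence}
For every $\gamma>0$ there is $\tau>0$ such that every up-set $\fg$ with $\mu_{1/3}(\fg)\ge\gamma$ and $\mu_{1/2}(\fg)\le1/2$ has $\Inf^{1/2}_x(\fg)\ge\tau$ for some $x$.
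\end{claim}

\begin{proof}
By the Margulis--Russo formula, $\sum_x\Inf^r_x(\fg)\le3$ for some $r\in[1/3,1/2]$. Apply Theorem~\ref{thm:friedgut} with $\eta=\gamma/4$. If $\mu_r(\fg(T,I))<3/4$ for all $T\subset I$, then $\mu_r(\fg\triangle\fg')\ge\mu_r(\fg)/3\ge\gamma/3$, which is false. By monotonicity it follows that $\mu_{1/2}(\fg(I,I))\ge3/4$.

Now condition on the presence of the elements of $I$, one after another. The $\mu_{1/2}$-measure rises by at least $1/4$ in total, and the step for $x$ raises it by at most $2^{|I|-2}\Inf^{1/2}_x(\fg)$. So some $x\in I$ has influence at least $1/(|I|2^{|I|})$, and $|I|$ is bounded in terms of $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:junta}]
Put $p:=k/n$, so that $1/6\le p\le0.26$. Let $\hh\subset2^{[n]}$ be the up-set generated by $\ff$. For $J\subset[n]$ define
$$
\jj_J:=\{T\subset J\colon\mu_{1/2}(\hh(T,J))>1/2\},\qquad
\err(J):=\sum_{T\subset J,\ T\notin\jj_J}\mu_p(T)\,\mu_{1/3}(\hh(T,J)).
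$$
The family $\jj_J$ is an up-set. It is also intersecting. Indeed, for $T,T'\in\jj_J$ some member of $\hh(T,J)$ has its complement in $[n]\setminus J$ belonging to $\hh(T',J)$, and so $T\cap T'\ne\varnothing$.

\emph{Step 1. For every $\gamma>0$, every set $J$ is contained in a set $J^*$ with $\err(J^*)\le\gamma$ and with $|J^*|$ bounded in terms of $|J|$ and $\gamma$.}

Let $\Phi(J)$ be the measure of $\hh$ under the product distribution with bias $p$ on $J$ and bias $1/2$ outside $J$. Suppose that $\err(J)>\gamma$. Then the sets $T\notin\jj_J$ with $\mu_{1/3}(\hh(T,J))\ge\gamma/2$ have total $\mu_p$-measure at least $\gamma/2$. For each of them, Claim~\ref{cl:influence} gives an element $x_T\notin J$ with $\Inf^{1/2}_{x_T}(\hh(T,J))\ge\tau$, where $\tau$ depends only on $\gamma$.

Add all these elements to $J$; there are at most $2^{|J|}$ of them. Lowering the bias of $x_T$ from $1/2$ to $p$ decreases the measure of $\hh(T,J)$ by at least $\tau/5$, and lowering a bias never increases the measure of an up-set. So $\Phi$ decreases by at least $\gamma\tau/10$. As $0\le\Phi\le1$, this can be repeated at most $10/(\gamma\tau)$ times.

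\emph{Step 2. The choice of $J$.}

By Step 1 there are sets $\varnothing=J_0\subset J_1\subset\cdots\subset J_{\lceil2/\eps\rceil}$, of sizes bounded in terms of $\eps$, such that
$$
\err(J_{i+1})\le\frac{\eps}{600(|J_i|+1)}.
$$
For some $i$, at most $\frac\eps2\binom n\ell$ sets $D\in\partial\ff$ have $c(D)\in J_{i+1}\setminus J_i$. Put $J:=J_{i+1}$ and $\jj:=\jj_J$. It remains to count the sets $D\in\partial\ff$ with $c(D)\notin J\setminus J_i$ for which $T:=(D+c(D))\cap J$ is not in $\jj$.

Fix $T\notin\jj$, and split the corresponding sets $D$ into at most $|J_i|+1$ classes: one for each colour in $J_i$, and one for all colours outside $J$. Within a class, $D\cap J$ is fixed, and the sets $Y:=D\setminus J$ have a common size $a\in\{\ell-|T|,\ell-|T|+1\}$. Each such $Y$ becomes a member of $\hh(T,J)$ after adding at most one element. Let $\alpha$ be the density of these sets $Y$ in $\binom{[n]\setminus J}{a}$.

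For $b\ge0.3n$, a uniformly random $b$-subset of $[n]\setminus J$ can be obtained by adding $b-a$ random elements to a uniformly random $a$-subset. It therefore lies in $\hh(T,J)$ with probability at least $\alpha(0.3n-k)/n\ge\alpha/25$. For large $k$, a $\frac13$-random subset of $[n]\setminus J$ has size at least $0.3n$ with probability at least $1/2$. Hence $\alpha\le50\mu_{1/3}(\hh(T,J))$. Since $|J|$ is bounded and $(1-p)/p\le5$, we also have $\binom{n-|J|}{a}\le6\mu_p(T)\binom n\ell$ for large $k$.

Summing over the classes and over $T$, we find at most $300(|J_i|+1)\err(J)\binom n\ell\le\frac\eps2\binom n\ell$ such sets $D$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:structure}}

Suppose that the lemma fails for a sequence of families $\ff$ with $k\to\infty$. Apply Lemma~\ref{lem:junta} to each of them with $\eps:=10^{-97}$, and let $\xx\subset\partial\ff$ be the exceptional family, so that $|\xx|\le\eps\binom n\ell$. After passing to a subsequence and relabelling, we may assume that $J$ and $\jj$ are fixed and that $k/n\to p\in[1/6,1/4]$. Define $q,\zz,\zeta,\uu$ as in Section~\ref{sec:biased}.

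We call $D\cap J$ the \emph{trace} of $D$. Let $b_i(T):=\binom{n-|J|}{i-|T|}$ be the number of $i$-sets with trace $T$. The ratios of consecutive binomial coefficients near level $\ell$ tend to $q$, so
\begin{equation}\label{eq:limits}
\frac{b_\ell(T)}{\binom n\ell}\to\mu_p(T),\qquad
\frac{\sum_{i\le\ell}b_i(T)}{\binom n\ell}\to\frac{\mu_p(T)}{1-q},\qquad
\frac{s(n,k)}{\binom n\ell}\to\frac{1-p}{1-q}.
\end{equation}

Put $\dd':=\dd(\ff)\setminus\xx$. Every $\ell$-set in $\dd'$ lies in some $F\in\ff$ with trace in $\jj$. In particular, its own trace is not far.

For each $G\in\uu$, fix a set $T_G\notin\jj$ with a unique pivot $x$ and with $T_G+x=G$. Distinct sets $G$ give distinct sets $T_G$. The next claim says that the differences with trace $G$ are paid for by missing differences with trace $T_G$.

\begin{claim}\label{cl:pay}
Let $G\in\uu$. The $\ell$-sets in $\dd'$ with trace $T_G$, together with all sets in $\dd'$ with trace $G$, number at most $(1+o(1))b_\ell(T_G)$.
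\end{claim}

\begin{proof}
Put $a:=k-|G|=\ell-|T_G|$. An $\ell$-set $D\in\dd'$ with trace $T_G$ extends to a member of $\ff$ with trace in $\jj$. The added element must be the unique pivot of $T_G$, so $D\setminus J\in\ff(G,J)$.

Let $\nn_G$ be the down-set of all $Y\subset[n]\setminus J$ such that $G\cup Y$ is disjoint from some member of $\ff$. If $D\in\dd'$ has trace $G$, then $D\setminus J\in\nn_G$ and $|D\setminus J|<a$. The maximal members of $\nn_G$ have size at least $m:=n-|J|-k$, and
$$
\frac{a}{m-a+1}\to\frac{p}{1-2p}\le\frac12 .
$$
By \eqref{eq:geom} and Observation~\ref{obs:lym}, at most $(1+o(1))|\nn_G^{(a)}|$ members of $\dd'$ have trace $G$. Finally, since $\ff$ is intersecting, $\ff(G,J)$ and $\nn_G^{(a)}$ are disjoint subfamilies of $\binom{[n]\setminus J}{a}$, a family of size $b_\ell(T_G)$.
\end{proof}

The traces in $\zz$, the traces $T_G$ and the traces $G\in\uu$ are all distinct. Use Claim~\ref{cl:pay} for the sets it covers, discard the $\ell$-sets with far trace, and count all other sets of size at most $\ell$. This gives
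$$
|\dd'|\le\sum_{i\le\ell}\binom ni-\sum_{T\in\zz}b_\ell(T)-\sum_{G\in\uu}\sum_{i\le\ell}b_i(G)+o\left(\binom n\ell\right).
$$
Since $|\dd(\ff)|\ge s(n,k)$, it follows from \eqref{eq:limits} that
$$
\frac{1-p}{1-q}\le\eps+\frac{1}{1-q}-\zeta-\frac{\mu_p(\uu)}{1-q}.
$$
Thus $(1-q)\zeta+\mu_p(\uu)\le p+\eps$. Theorem~\ref{thm:biased} gives $\zeta^{24}\le4\eps$, so $\zeta<10^{-4}$. By Lemma~\ref{lem:fewfar}, there is $x\in J$ with $\mu_p(\ww_x)<10^{-3}$.

Let $D\in\ee_x\setminus\xx$, and take $F\in\ff$ with $D\subset F$ and $F\cap J\in\jj$. As $x\notin D$ and $D+x\notin\ff$, we have $x\notin F$. So the trace of $D$ lies in $\ww_x$. Therefore, for large $k$,
$$
|\ee_x|\le\eps\binom n\ell+\big(\mu_p(\ww_x)+o(1)\big)\binom{n-1}{\ell}<\frac1{200}\binom{n-1}{\ell}.
$$
This contradicts the choice of the sequence. Lemma~\ref{lem:structure}, and with it Theorem~\ref{thm:main}, is proved. \qed

\section{Counterexamples}\label{sec:counter}

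We prove Theorem~\ref{thm:counter}. Write $\aaa:=\aaa(n,k)$ for the family \eqref{eq:HM}, and put $B:=[2,k+1]$. The count of its differences is taken from \cite[Section 5.1]{FKK}; we include it for completeness.

Let $D\subset[2,n]$ with $|D|\le\ell$, and suppose that $D\notin\binom{[k+2,n]}{\ell}$. Choose disjoint sets $X,Y\subset[2,n]\setminus D$ with $|X|=\ell-|D|$ and $|Y|=|D|$, in such a way that $X$ meets $B$ if $|D|<\ell$, and $Y$ meets $B$ if $|D|=\ell$. Then $(D\cup X)+1$ and $(Y\cup X)+1$ lie in $\aaa$, and their difference is $D$.

Next, let $S\subset[k+2,n]$ with $|S|<\ell$. Completing $S+1$ to a $k$-set with elements of $B$ gives $F\in\aaa$ with $F\setminus B=S+1$. Altogether,
\begin{equation}\label{eq:HMcount}
|\dd(\aaa)|\ge s(n,k)-\binom M\ell+\sum_{i<\ell}\binom Mi=s(n,k)+\big(R(M,\ell)-1\big)\binom M\ell .
\end{equation}
If $2k<n\le4k-6$, then $\ell\le M\le3\ell-4$, and $R(M,\ell)>1$ by Lemma~\ref{lem:binom}(i). \qed

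\section{Conclusion}

Theorems~\ref{thm:main} and~\ref{thm:counter} decide Conjecture~\ref{conj} for every $n$ once $k$ is large. Theorem~\ref{thm:6k} leaves only finitely many pairs $(n,k)$ undecided. Some lower bound on $k$ is needed in Theorem~\ref{thm:main}: for $k\in\{3,4,5,6\}$ and $n=4k-5$, direct computation gives $R(M,\ell)>1$, so \eqref{eq:HMcount} still provides a counterexample. Can one take $k_0=7$?

It would also be interesting to find the maximum of $|\dd(\ff)|$ for $2k<n\le4k-6$. The Hilton--Milner family is not always the answer, since a family determined by four coordinates does better when $n/k$ is close to $2$ \cite{FKK}. Is it optimal when $n/k$ is slightly below $4$?

Finally, the analogous conjecture of \cite{FKK} on symmetric differences concerns $n>10k$, and is known for $n\ge100k\ln k$, $k\ge50$ \cite{FHWW}. The largest symmetric differences lie in the shadow of an intersecting family of $(2k-1)$-sets, so the methods used here may be useful for that problem too.

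\end{document}
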